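# Annular and Boundary Reducing Dehn Fillings at Distance Two

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $M$ be a compact, connected, orientable 3-manifold with a torus boundary component $T$. Call $M$ *simple* if it contains no essential sphere, disk, annulus or torus. For a slope $\alpha$ on $T$, let $M(\alpha)$ be the filled manifold and $K_\alpha$ the core of the filling solid torus. Gordon and Wu [GW] proved that if $M$ is simple, $M(\alpha)$ is annular and $M(\beta)$ is boundary reducible, then $\Delta(\alpha,\beta)\le 2$. This bound is attained, so the remaining problem is to describe all triples $(M,\alpha,\beta)$ with $\Delta=2$.

When $\partial M$ consists of tori this has been done, for then $M(\beta)$ is reducible or a solid torus. In the first case Lee, Oh and Teragaito [LOT] showed that some essential annulus meets $K_\alpha$ twice, and Lee [L] listed the manifolds. In the second case $M(\alpha)$ is toroidal, by a result of Miyazaki and Motegi (see the end of [GW, §5]), and the manifolds are listed in the appendix of [GL]. When $\partial M$ has a component of higher genus, examples were found by Frigerio, Martelli and Petronio [FMP], answering [Go, Question 4.1]. No general description seems to be known in that case, and we give one here.

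A *band of order 1* in $M(\alpha)$ is a properly embedded annulus. For $n\ge2$, a *band of order $n$* is an annulus with one boundary circle on $\partial M(\alpha)$ and the other wrapped $n$ times around an interior curve $\gamma$, and otherwise embedded. Thus a band of order 2 is a Möbius band. We require the boundary of a band to be essential in $\partial M(\alpha)$. A band is *once-punctured* if it meets $K_\alpha$ transversely in one point, not on $\gamma$.

**Theorem 0.1.** *Let $M$ be simple, with a boundary component of genus at least 2. If $M(\alpha)$ is annular, $M(\beta)$ is boundary reducible and $\Delta(\alpha,\beta)=2$, then $M(\alpha)$ contains a once-punctured band. In particular, it contains an essential annulus meeting $K_\alpha$ at most twice.*

To state the classification, let $\Pi$ be a once-punctured band, $\Pi_M=\Pi\cap M$ and $u=\Pi\cap T$. Take $c$ parallel copies of $\beta$. They cross $u$ in $2c$ points, which we number cyclically, so that $j$ and $j+c$ lie on the same copy. A *pattern* is one of the following systems of disjoint arcs in $\Pi_M$.

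- **I.** $\Pi$ has order 1 or 2, and $c=1$. Arcs run from 1 and 2 to $\partial\Pi$ and, joined across the puncture, form an essential arc of $\Pi$.
- **II.** $\Pi$ has order 2, and $c\ge2$. Parallel arcs run from 1 and 2 to $\partial\Pi$. Parallel orientation-reversing arcs join $j$ to $j+c-1$ for $3\le j\le c+1$.
- **III.** $\Pi$ has order 2, and $c\ge4$ is even. Parallel arcs run from 1 and 2 to $\partial\Pi$, and an arc separating these from the crosscap joins 3 to $2c$. Parallel orientation-reversing arcs join $j$ to $j+c-2$ for $4\le j\le c+1$.
- **IV.** $\Pi$ has order $n\ge3$ and meets $\partial N(\gamma)$ in an $(n,\pm1)$ cable for some framing, and $c=n$. Parallel arcs run from $1,\dots,n$ to $\partial\Pi$. Parallel arcs run from $n+1,\dots,2n$ to the $n$ points where $\Pi$ crosses a meridian of $N(\gamma)$.

Let $N$ be a regular neighborhood of $T\cup\Pi_M$ in $M$, let $Z$ be the closure of $M-N$, and let $\Phi=N\cap Z$. A pattern determines a planar surface $S\subset N$. It consists of vertical annuli over the copies of $\beta$, strips crossing $\Pi$ along the arcs, and in IV the meridian disk of $N(\gamma)$. In I–III, $S\cap\Phi$ consists of two arcs, which we call $\delta,\delta'$ in either order. In IV it consists of $n-1$ parallel arcs, one of which we call $\delta$, and one further arc $\delta'$.

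**Theorem 0.2.** *Let $M$ be simple, with a boundary component of genus at least 2, and let $\Delta(\alpha,\beta)=2$. Then $M(\alpha)$ is annular and $M(\beta)$ is boundary reducible if and only if there are a once-punctured band and a pattern such that*

*(a) $Z$ contains a properly embedded disk $D$ with $\partial D\cap\Phi=\delta$, and*

*(b) $Z$ cut along $D$ contains an essential disk whose boundary meets $G$, the frontier of $N\cup N(D)$, only in arcs parallel to $\delta'$.*

Thus every example is obtained by gluing the explicit piece $N\cup N(D)$ along $G$ to a manifold containing a disk as in (b), and every such gluing that is simple is an example. We do not determine which gluings are simple, nor whether every pattern is realized by a simple manifold.

**Corollary 0.3.** *Under the hypotheses of Theorem 0.1, $M$ contains an essential pair of pants or once-punctured torus disjoint from $T$.*

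Together with [S2], [W1], [W2] and [GW], Theorem 0.2 accounts for all non-integral surgeries producing non-simple manifolds on knots with simple exterior in handlebodies of genus at least 2.

The proof of Theorem 0.1 starts from the intersection graphs of an essential annulus and an essential disk. In Section 2 we drill out a family of parallel boundary edges, which turns both fillings into 2-handle additions. This develops the 1-arch arguments of [W1] and [GW, §2]. In Section 3 we put the disk in a normal position in which edges joining antiparallel vertices are confined to a few families. Section 4 combines this with the great web of [GW] and the $x$-faces of [LOT] to prove Theorem 0.1. Theorem 0.2 is proved in Section 5.

## §1. Preliminaries

Until the end of Section 4, $M,\alpha,\beta$ are as in Theorem 0.1. Put $X=M(\alpha)$ and $K=K_\alpha$. *We assume that $X$ contains no once-punctured band, and seek a contradiction.* Since $\Delta=2$ and $\partial M$ has a component of higher genus, $X$ is irreducible [S2], boundary irreducible [W1] and atoroidal [W2, Theorem 4.1].

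We use the following standard facts in both $M$ and $X$. A nonseparating annulus is essential, and so is the frontier of a neighborhood of a band of order at least 2. A spanning arc of an essential annulus is not homotopic into the boundary. An inessential annulus either has a spanning arc homotopic into the boundary, or is the frontier of a $D^2\times I$ with $D^2\times\partial I$ in the boundary.

Let $p$ be the least number of points in which an essential annulus meets $K$. Every Möbius band meets $K$ at least $p/2$ times. If equality can occur, let $\Pi$ be such a Möbius band, $A$ the frontier of a thin neighborhood of $\Pi$, and $s=p/2$. Otherwise let $\Pi=A$ be an essential annulus meeting $K$ in $s=p$ points. By our assumption $s\ge2$. Let $B$ be an essential disk in $M(\beta)$ meeting $K_\beta$ in the least number $q$ of points. Put $P=A\cap M$ and $Q=B\cap M$.

Call $Q$ *reduced* if $\partial Q$ meets $\partial\Pi_M$ minimally on $T$ and no component of $\Pi_M\cap Q$ cuts off a disk from either surface. We always take $Q$ reduced. By minimality, trivial components have no endpoint on $T$, and the usual surgeries remove them without changing the arcs that do. If $\Pi$ is a Möbius band, each component of $\Pi_M\cap Q$ gives two parallel components of $P\cap Q$.

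The labeled graphs $G_A,G_B$ are defined as in [GW], with $u_1,\dots,u_p$ the vertices of $G_A$. An interior edge of $G_B$ is *positive* if it joins parallel vertices, and *negative* otherwise. An *$x$-edge* is an edge with an endpoint labeled $x$. An *$x$-face* is a disk face of the subgraph of $G_B$ formed by all vertices and all positive $x$-edges. A label is *free* if it is not a label of a Scharlemann cycle of $G_B$.

**Lemma 1.1.** *(1) An interior edge is positive in $G_B$ if and only if it joins antiparallel vertices of $G_A$. In particular its two labels are then distinct.*

*(2) $G_A$ has no $q$ parallel interior edges. No label occurs twice on a family of parallel edges of $G_A$ joining parallel vertices.*

*(3) If $G_B$ has a Scharlemann cycle, then $A$ is separating, $p$ is even, and the edges of the cycle do not lie in a disk in $A$. If $p>2$, all Scharlemann cycles of $G_B$ have the same label pair.*

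*(4) $G_B$ contains a great web. This is a connected subgraph $\Lambda$, with all vertices parallel, such that at most $p$ endpoints at its vertices (the ghosts) lie on edges outside $\Lambda$, and all edges outside $\Lambda$ lie in one component $U$ of $B-N(\Lambda)$, which meets $\partial B$.*

*(5) If $x$ is free, $G_B$ has no $x$-face.*

Parts (1)–(4) are [GW, Lemmas 1.1 and 1.2, Corollary 3.4]. Their proofs use only $\Delta\geq 2$, the minimality of $p$ and $q$, and the fact that $Q$ is reduced. For $p\ge3$, (5) is proved in [LOT, §4], by an argument that uses only the faces inside the $x$-face. For $p=2$, an $x$-face is bounded by a Scharlemann cycle.

The next lemma uses only that $M$ is simple and has a boundary component of higher genus.

**Lemma 1.2.** *Let $N\subset M$ be a connected submanifold that contains $T$ and meets $\partial M-T$ in a nonempty union of essential annuli. If its frontier $\Phi$ is connected and $\chi(\Phi)=-2$, then $\Phi$ is incompressible in the closure of $M-N$.*

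*Proof.* A compression would turn $\Phi$ into a union of tori and incompressible annuli. Each annulus is boundary parallel, on the side away from $T$. Each torus cuts off, on the side away from $N$, a piece meeting $\partial M$ in at most a torus. Hence all components of $\partial M$ are tori, a contradiction. ∎

**Lemma 1.3.** *Suppose $G_B$ has a Scharlemann cycle with labels $\{1,2\}$. Then $p\ge4$. The edges of the cycle cut $A$ into disks and two annuli $A_1,A_2$, and each $A_i$ contains at most $(p-2)/2$ of the other vertices.*

*Proof.* Let $f$ be the face, of length $n\geq 2$, and let $V_{12}$ be the part of the filling solid torus along its corners. Let $W$ be a regular neighborhood of $(A-A_i)\cup V_{12}\cup f$. Then $\partial W$ is a torus, and $H_1(W)$ modulo the core of $A$ is $\mathbb Z/n$. Since $\partial X$ is not a torus, the frontier of $W$ is an essential annulus. If $A_i$ contains $r$ vertices, this annulus meets $K$ in $2(p-r)-2$ points. Thus $r\le(p-2)/2$.

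Suppose $p=2$. Call the side $X_0$ of $A$ containing $f$ black, and the other side white. Tubing $A$ along $V_{12}$ and compressing along $f$ gives an incompressible annulus in $M$, which must be boundary parallel. So $\partial X_0$ is a torus. As $X$ is irreducible and atoroidal, $X_0$ is a solid torus, around which $A$ winds at least twice. Lemma 1.2, applied to $(X_0\cap M)\cup N(T)$, shows that $G_B$ has no white interior disk face.

Choose an innermost or outermost component $C$ of $G_B$, so that all its complementary regions, except one meeting $\partial B$, are disks whose interiors miss $P$. Form a graph whose nodes are the black regions and whose edges are the vertices of $C$. A cycle in this graph would enclose a white interior face, so the graph is a forest. It has at least two leaves. Hence some black face has a single corner, and so is a boundary bigon.

This bigon makes the arc $K\cap X_0$ parallel to an arc in the annulus $X_0\cap\partial X$. That arc is spanning, since otherwise $K$ could be isotoped off $A$. The band running from the core of this annulus to the core of $X_0$ is therefore once-punctured, contrary to assumption. ∎

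**Lemma 1.4.** *If $x$ is free, the disk bounded by a cycle of positive $x$-edges contains a vertex antiparallel to those of the cycle.*

*Proof.* If not, take an innermost such cycle in the disk. Any $V'\ge1$ vertices inside it would supply $2V'$ distinct positive $x$-edges, and so a further cycle. Hence the cycle bounds an $x$-face, contradicting Lemma 1.1(5). ∎

We also need a form of Scharlemann's outermost fork argument [S1].

**Lemma 1.5.** *Consider disjoint chords in a disk. Suppose some of their endpoints are grouped into blocks of consecutive points, each block being labeled $1,\dots,j$ in one direction or the other. Suppose each outermost face is bounded by a chord labeled $\{1,j\}$ and an arc outside the blocks. Then either some chord parallel to an outermost one has equal labels, or $j$ is even and there is a Scharlemann cycle with labels $\{j/2,j/2+1\}$.*

*Proof.* A maximal parallel family starting at an outermost chord has labels $\{1,j\},\{2,j-1\},\dots$. We are done if one such family has more than $j/2$ members. Otherwise discard the disks cut off by these families and take an outermost face of what remains. By maximality it abuts at least two families. Consecutive families meet inside a block, so each has exactly $j/2$ members. Every corner of the face therefore lies between the labels $j/2$ and $j/2+1$. ∎

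## §2. Ladders

A *ladder* is a family of parallel boundary edges of $G_B$, its *rungs*, together with the bigons between them. It is *full* if it has $p$ rungs.

Fix a ladder $R$ with at most $p$ rungs. Let $N_R\cong T\times I$ be a regular neighborhood of $T\cup R$, and let $Y$ be the closure of $M-N_R$. Then $Y$ is irreducible and $F=N_R\cap Y$ is a once-punctured torus. The rest of $\partial Y$, its *outer part*, lies in $\partial M$. Regarding $\alpha,\beta$ as curves in $F$, we obtain $X$ and $M(\beta)$ from $Y$ by adding 2-handles along them.

Since $\Delta=2$, we can draw $F$ as a square, with corners removed and opposite sides identified, whose diagonals $a,b$ have slopes $\alpha,\beta$. Denote the sides by $m_1,m_2$.

We keep $P$ and $Q$ vertical in $N_R$. Then $P_0=P\cap Y$ is $P$ cut along the rungs. A vertex $u_i$ at which a rung ends contributes a copy $a_i$ of $a$ to $\partial P_0$, and is called *absorbed*. Any other vertex contributes a copy of $\alpha$. Likewise, a vertex of $G_B$ is *absorbed* if it contributes a copy of $b$, rather than $\beta$, to the boundary of $Q_0=Q\cap Y$. The vertex carrying $R$ is absorbed, and every absorbed vertex of $G_B$ carries a ladder in $N_R$ with the same labels as $R$. Note that a surface in $Y$ meeting $F$ in $t$ copies of $a$ gives a homeomorphic surface in $X$ meeting $K$ in $t$ points.

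**Lemma 2.1.** *$Y$ contains no essential disk whose boundary meets $F$ in copies of $a$ and at most two further arcs, each parallel to $m_1$ or $m_2$.*

*Proof.* Suppose $E$ is such a disk, with $j$ copies $a_1,\dots,a_j$ of $a$. Jaco's theorem [J] says that if $Y$ is irreducible, $\partial Y$ is compressible and $\partial Y-\beta$ is incompressible, then adding a 2-handle along $\beta$ gives a boundary irreducible manifold. So $Y$ has an essential disk $E'$ meeting $F$ only in copies of $b$. There is at least one copy, because a disk missing $F$ cuts off a ball from $M$, and this ball cannot contain $N_R$.

Choose $E,E'$ to minimize first $j$, then the number of copies of $b$, then $|E\cap E'|$. Their boundaries meet in $F$ only where $a$ crosses $b$, and $E\cap E'$ has no circles.

Suppose $j>0$. No arc of $E\cap E'$ has both ends on one $a_i$, since surgering $E'$ along an outermost such arc in $E$ would remove two copies of $b$. Now let an outermost arc in $E'$ cut off a disk meeting $\partial E'$ in an arc $\rho$. Surger $E$ along this disk to obtain $E_1,E_2$, at least one of which is essential.

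- If $\rho$ lies in the outer part, this reduces $|E\cap E'|$.
- If $\rho$ lies in $F$, between adjacent copies of $a$, this reduces $j$.
- If $\rho$ runs from a copy of $a$ to the outer part, that copy is replaced by an $m_1$ in one $E_i$ and an $m_2$ in the other. Either some $E_i$ has exactly one arc $m_1$ or $m_2$, and is essential because it crosses $\alpha$ once, or both have two. Again $j$ is reduced.

So every outermost arc joins $a_1$ to $a_j$, and Lemma 1.5 gives a Scharlemann cycle in $E'$ with labels $i,i+1$. Cut $Y$ along $E$. One copy of $E$, together with the strip of $F$ between $a_i$ and $a_{i+1}$, forms an annulus in the boundary. The cycle is a simple closed curve running around this annulus at least twice, which is impossible. Hence $j=0$.

If $E$ meets $F$ in one arc, it extends to an annulus from $T$ to $\partial M-T$, which is impossible.

If $E$ meets $F$ in two copies of $m_i$, its union with the strip between them is an inessential annulus in $M$. (There are no Möbius bands in $M$.) Its spanning arc $m_i$ is not homotopic into $\partial M$, since no essential curve on $T$ is homotopic into $\partial M-T$. So the annulus bounds a $D^2\times I$ missing the interior of $N_R$, and $E$ is inessential.

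Finally, suppose $E$ meets $F$ in $m_1$ and $m_2$. These arcs can be joined up in the disk $N_R\cap(\partial M-T)$ to form a curve of slope $\alpha$. Adding the vertical annulus over this curve to $E$, and capping off, gives an annulus or Möbius band meeting $K$ once. This contradicts our assumption. ∎

**Lemma 2.2.** *No ladder has more than $p$ rungs.*

*Proof.* Otherwise let $R$ consist of the first $p$ rungs. Then $P_0$ is an annulus, incompressible and not boundary parallel in $Y$. The next bigon gives a disk along which we can surger $P_0$. Its boundary consists of the next rung, half a copy of $b$, and an arc in the outer part. The surgery replaces one copy of $a$ by $m_1$ and $m_2$.

If the rung is a spanning arc of $P_0$, the result is an essential disk. If not, the result includes a disk with exactly one of $m_1,m_2$, which is again essential. Both contradict Lemma 2.1. ∎

**Lemma 2.3.** *Suppose all vertices of $G_B$ are absorbed.*

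*(1) $R$ is not full.*

*(2) Suppose $R$ has rungs ending on both components of $\partial A$. Then either $R$ has an even number of rungs and $G_B$ has a Scharlemann cycle labeled by the middle two, or $G_B$ has a longer ladder containing the labels of $R$.*

*Proof.* Here $Q_0$ is a disk, and the points of $\partial P_0$ on each copy of $b$ form a block. Suppose there is no longer ladder as in (2). By Lemma 2.2 this holds when $R$ is full. Then every outermost arc $e$ in $Q_0$ joins the ends of two blocks. Let $f$ be the face it cuts off.

Suppose $R$ is full. We claim that $e$ is a spanning arc of $P_0$. Otherwise $f$ and the disk cut off by $e$ from $P_0$ form a disk $E$ of the kind considered in Lemma 2.1, so $E$ is inessential. Then $\partial E$ and $\partial F$ bound at least two bigons in the outer part, and one of them has a side on $\partial P_0$. Pushing $\partial P_0$ across an innermost such bigon cancels two copies of $a$, or shows that a component of $\partial A$ is trivial. Both are impossible. This proves the claim, and in particular $e$ joins the first point of one block to the last point of another.

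Suppose instead that $R$ is not full and is as in (2), and that $e$ joins two first points or two last points. Then $e$ is a loop at an unabsorbed vertex of $G_A$. Close it up, along the short arc of that vertex, to a curve $\lambda\subset P$. The face $f$ and the strip of $F$ between its two corners form an annulus in $M$ from $\lambda$ to $\partial M-T$, meeting $P$ only in $\lambda$.

If $\lambda$ bounds a disk in $A$, that disk contains a vertex, and replacing it reduces $p$. If not, each side of $\lambda$ contains a vertex, by the hypothesis on the rungs. Attaching the new annulus to each side gives two incompressible annuli, each meeting $K$ fewer than $p$ times. They cannot both be boundary parallel, since $A$ is essential. This is a contradiction.

So in both cases Lemma 1.5 applies, and by Lemma 1.1(1) it yields a Scharlemann cycle on the middle labels of the blocks. These are the middle labels of $R$, which proves (2). If $R$ is full, with labels $1,\dots,p$, then $p\ge4$ by Lemma 1.3, so $u_1,u_p$ are not on this cycle. They are joined by $e$, so their rungs end on the same component of $\partial A$. Then $e$ is not spanning, contrary to the claim. ∎

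## §3. Normal position

Let $R$ be a maximal ladder and put $\Pi_0=\Pi\cap Y$. If $\Pi$ is a Möbius band, the rungs come in pairs and $P_0$ doubly covers $\Pi_0$. We work with $\Pi_0$, writing $a_i$ for its copies of $a$. The conclusions lift to $P_0$.

Let $k\ge1$ vertices of $G_B$ be absorbed, and put $\ell=q-k$. Along each $a_i$ the points of $\partial Q_0$ form a *first block* labeled $1,\dots,\ell$, then $k$ points on the copies of $b$, then a *second block* labeled $1,\dots,\ell$. Give these points coordinates $-h,-h+1,\dots,h$, where $h=\ell+(k-1)/2$. By Lemma 1.1(1), a family of parallel arcs between the $a_i$ is negative exactly when the coordinate increases at one end as it decreases at the other. An arc of $\Pi_0\cap Q_0$ is *inessential* if it cuts off a disk from $\Pi_0$.

Suppose $\ell>0$ and an outermost inessential arc joins the first or last point of some $a_i$ to the outer part. Boundary compressing $Q_0$ along the disk it cuts off turns a copy of $\beta$ into a copy of $b$. In $M$ this is an isotopy of $Q$ that absorbs one more vertex. It creates no arcs of intersection in $Y$, and it moves endpoints only by sliding them off the $a_i$ into the outer part. A Scharlemann cycle on unabsorbed labels survives it.

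We make $Q$ reduced again and repeat. When no such move remains, $Q$ is in *normal position*.

**Lemma 3.1.** *Suppose $Q$ is in normal position and $\ell>0$. Then the inessential arcs fall into parallel families, called junctions. Each junction consists of at most $\ell/2$ negative edges, joining the last points of some $a_i$ to the first points of an $a_j$ adjacent to it on $\partial\Pi_0$. In particular, all points with coordinate $|x|\le q/2$ lie on essential arcs, and each $a_i$ has at least $q$ such points.*

*Proof.* An outermost inessential arc must join extreme points of some $a_i$ and $a_j$, possibly with $i=j$.

Suppose it joins two first points or two last points. Then it is a loop in $G_B$, which closes up along the short arc of its vertex to a curve $\lambda\subset Q$. The disk it cuts off from $\Pi_0$, together with a strip of $F$, gives an annulus from $\lambda$ to a curve $\lambda'\subset\partial M$, meeting $Q$ only in $\lambda$. The disk in $B$ bounded by $\lambda$ contains a vertex, but no absorbed vertex. If $\lambda'$ is essential in $\partial M$, this disk together with the annulus contradicts the minimality of $q$. If $\lambda'$ is inessential, we can replace this disk and again reduce $q$.

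So an outermost arc joins a last point to a first point. The family of arcs parallel to it is negative, and has labels $\{\ell,1\},\{\ell-1,2\},\dots$. It has at most $\ell/2$ members by Lemma 1.1(1) and (2).

An outermost inessential arc outside these families would enclose two of them with no points in between. This is impossible, because the $k$ middle points of each $a_i$ lie in no family. Finally, a point on a junction has $|x|\ge h+1-\ell/2=(q+1)/2$. ∎

**Lemma 3.2.** *Suppose $R$ is full and $Q$ is in normal position, so that $\ell>0$ by Lemma 2.3. Then*

*(1) every negative edge belongs to a junction;*

*(2) $G_B$ has no Scharlemann cycle;*

*(3) $Q_0$ contains no rectangle, with interior disjoint from $\Pi_0$, bounded by two essential arcs, an arc in the outer part, and an arc of $F$ between adjacent copies of $a$.*

*Proof.* (1) The essential arcs in the annulus or Möbius band $\Pi_0$ are all parallel. Suppose a negative one joins $x_0\in a_i$ to $y_0\in a_j$, and put $\sigma=x_0+y_0$. Then $x\in a_i$ is joined to $y\in a_j$ whenever $x+y=\sigma$ and both points lie on essential arcs. By Lemma 1.1(1) and (2), this cannot hold for the points nearest to $\sigma/2$. Lemma 3.1 therefore gives $|\sigma|\ge q$ for every negative essential arc.

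By symmetry assume $\sigma\ge q$. Since $\sigma\le2h$, the points nearest $\sigma/2$ exist, so one of $a_i,a_j$ has a junction at its last point. Say $a_i$ does, and that the junction has $t$ arcs and leads to $a_{i'}$. The point $h-t$ of $a_i$ is joined to the point $\sigma-(h-t)$ of $a_j$. The next essential arc joins $-(h-t)\in a_{i'}$ to $\sigma-(h-t)-1\in a_j$. It is negative, and its coordinate sum is
$$\sigma'=\sigma-2(h-t)-1.$$
From $q\le\sigma\le2h-t$ we get $-\ell<\sigma'<t$. So $|\sigma'|<q$, a contradiction.

(2) Suppose there is a Scharlemann cycle, with labels $\{1,2\}$. Then $p\ge4$ by Lemma 1.3. Its edges are positive, hence are spanning arcs of $P_0$. The vertex $u_3$ lies in $A_1$ or $A_2$, and this region meets only one component of $\partial A$. So all essential arcs at $u_3$ end on whichever of $u_1,u_2$ is absorbed into the other component, and they are parallel in $G_A$. There are at least $q$ of them, contradicting Lemma 1.1(2).

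(3) The two essential arcs cut $\Pi_0$ into two rectangles. Attach the given rectangle to each, obtaining annuli or Möbius bands $\Pi',\Pi''$. Two copies of $a$ are cut in half and rejoined in $F$. They become either one copy of $a$ in each new surface, or one trivial arc in each. Hence $\Pi'$ and $\Pi''$ each meet $K$ fewer than $s$ times, and together at most $s$ times.

If $\Pi$ is a Möbius band, so is one of $\Pi',\Pi''$, contradicting the choice of $\Pi$. If $\Pi$ is an annulus, then $\Pi',\Pi''$ have the same topological type. Two Möbius bands again contradict the choice of $\Pi$. Two annuli would both be inessential. Since they share a spanning arc with $A$, both their cores would be null-homotopic, and then so would the core of $A$. ∎

## §4. The generic case

Given a base point on $\partial B$, we say that two boundary edges at a vertex *cut off* the part of $B$ not containing the base point. If no pair of boundary edges at a vertex cuts off another vertex, its boundary edges form a ladder.

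**Lemma 4.1.** *$Q$ can be chosen so that $G_B$ has a full ladder.*

*Proof.* Suppose not. Let $\Lambda$ be a great web with $V$ vertices, and take the base point in $U$. If $V=1$ we have a full ladder, so $V\ge2$. For a free label $x$, the interior $x$-edges of $\Lambda$ form a forest, by Lemma 1.4. So if $g_x$ ghosts are labeled $x$, then
$$\Lambda\text{ has at least }V+1-g_x\text{ boundary }x\text{-edges.}\tag{$*$}$$
Whenever there is a Scharlemann cycle we take its labels to be $\{1,2\}$.

*Case 1: $p=4$ and there is a Scharlemann cycle.* By Lemma 1.3, $u_3$ and $u_4$ do not lie in the same $A_i$. By $(*)$, one of them has a boundary edge, and so lies in some $A_i$. Hence no edge joins $u_3$ to $u_4$.

Color the faces with corners $(2,3)$ and $(4,1)$ white. Traverse an interior white face of $\Lambda$ in the direction of increasing labels. Since no edge is labeled $\{3,4\}$, each corner $(2,3)$ is followed by another. All corners of the face are then alike, contradicting Lemma 1.1(3). So $\Lambda$ has no interior white face, and every cycle in $\Lambda$ bounds a face.

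Consequently each block of the graph of interior edges of $\Lambda$ is an edge or a cycle. There are thus two non-separating vertices $v,v'$, each with at most two interior edges in $\Lambda$. One of them, say $v$, has at most two ghosts, and hence at least four boundary edges. Either these form a ladder, or two of them cut off all the other vertices of $\Lambda$. In the latter case $v'$ has no ghosts, and its six or more boundary edges form a ladder. Both are contradictions.

*Case 2: all other cases.* We claim that some ladder contains every free label.

Suppose two boundary edges of $\Lambda$ at a vertex cut off $V'\ge1$ other vertices, and choose them innermost. These $V'$ vertices have no ghosts. The boundary edges at each form a ladder, which is not full and so repeats no label. For free $x$, at most $V'$ of their $2V'$ endpoints labeled $x$ lie on interior edges. So each of them has a boundary $x$-edge, proving the claim.

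Otherwise the boundary edges of $\Lambda$ at each vertex form a ladder. If all labels are free, $(*)$ gives at least $pV$ boundary edges, and hence a full ladder. If there is a Scharlemann cycle, $(*)$ gives at least $(p-2)V-2$ boundary edges with free labels. This proves the claim when $V\ge3$.

Let $V=2$. A loop would enclose the other vertex and force a cycle of $x$-edges, so the interior edges of $\Lambda$ form one parallel family. No free label occurs twice on it, so it has at most $p/2+1$ edges. One vertex has at most $p/2$ ghosts. As there is no full ladder, this vertex has exactly $p-1$ rungs and the family has exactly $p/2+1$ edges.

The family then repeats a label, so contains a Scharlemann cycle of length two. Its face, together with $A_1$, gives a Möbius band meeting $K$ at most $p/2$ times, by Lemma 1.3. Thus $\Pi$ is a Möbius band and maximal ladders have an even number of rungs. So there is a full ladder after all. This proves the claim.

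Since no ladder is full, it follows that there is a Scharlemann cycle, that $p\ge6$, and that some maximal ladder $R$ has $p-2$ or $p-1$ rungs, including rungs at $u_3,\dots,u_p$. By Lemma 1.3 each $A_i$ contains $(p-2)/2$ of these vertices, so the rungs end on both components of $\partial A$.

An arc of $P_0\cap Q_0$ with an endpoint on $a_3\cup\dots\cup a_p$ lies in $A_1$ or $A_2$. It is inessential unless it ends on $u_1$ or $u_2$. So fewer than $4q$ points of $a_3\cup\dots\cup a_p$ lie on essential arcs, and this remains true after $Q$ is put in normal position. If $\ell>0$, Lemma 3.1 gives at least $(p-2)q\ge4q$ such points. Hence $\ell=0$, and Lemma 2.3(2) applies.

If $R$ has $p-1$ rungs, an odd number, we obtain a full ladder. If $R$ has $p-2$ rungs, the Scharlemann cycle has survived. By Lemma 1.1(3) there is then none labeled by the middle rungs of $R$, so we obtain a longer ladder. Repeating the argument with that ladder if necessary gives a full one. ∎

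*Proof of Theorem 0.1.* Take a full ladder and put $Q$ in normal position. By Lemma 3.2(2) all labels are free. Let $d(v)$ and $\nu(v)$ be the numbers of boundary edges and negative edges at a vertex $v$ of $G_B$. By Lemma 3.2(1), $\nu(v)\le p$, and $\nu(v)=0$ if $v$ is absorbed. A *positive component* is a component of the graph formed by all vertices and all positive edges.

For each $x$ the positive $x$-edges form a forest. Otherwise choose a cycle that is innermost over all $x$. By Lemma 1.4 it encloses a whole positive component, with $V$ vertices say. This component has no boundary edges, so it has at least $pV$ positive endpoints. For some label $y$ it therefore has at least $V$ positive $y$-edges, which give a smaller cycle.

It follows that any $V$ vertices span at most $p(V-1)/2$ positive edges. So every positive component contains a vertex with $d(v)+\nu(v)>p$.

We can choose such a vertex whose boundary edges form a ladder. This is clear unless two boundary edges at some vertex $v_0$ cut off $V'\ge1$ other vertices. Choose them innermost. If these vertices include a whole positive component, choose $v$ in it. If not, they all belong to the positive component of $v_0$, and have no negative edges. Together with $v_0$ they span at most $pV'/2$ edges, one of which ends at $v_0$. So one of them has $d(v)>p$.

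From now on we count arcs of $\Pi_M\cap Q$, halving the counts if $\Pi$ is a Möbius band. Thus $d(v)+\nu(v)\ge s+1$. By Lemma 2.2, $\nu(v)>0$, so $v$ is not absorbed. Reversing the coordinates if necessary, we may assume its negative edges all end in first blocks.

By Lemma 3.2(3), $d(v)\le2$. Moreover, if $d(v)=2$, then one rung ends in a first block and the other in a second block, on different arcs $a_i$. In particular $\nu(v)\ge s-1$.

Suppose $\Pi$ is an annulus with all the $a_i$ on one boundary circle. Then all $s\ge2$ endpoints of $v$ in second blocks lie on boundary edges, which we have just excluded.

So every circle of $\partial\Pi_0$ contains some $a_i$, and the $a_i$ leave $s$ complementary segments. A segment enclosed by a junction contains no endpoints. Since $d(v)\ge1$ and $\nu(v)\ge s-1$, exactly one segment $J$ is not enclosed. Hence $\nu(v)=s-1$, $d(v)=2$, and both rungs end on $J$. One rung starts at a point $z$ in the first block of the arc $a_i$ whose first point is adjacent to $J$. The other starts at a point $z'$ on a different arc.

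If $\Pi$ is an annulus, $z$ and $J$ lie on the same circle. The first rung is then inessential, contradicting Lemma 3.1.

If $\Pi$ is a Möbius band, the points joined to $J$ form an interval in the cyclic order of endpoints of essential arcs. This interval has as many points as $J$, and it contains $z$ and $z'$. It therefore contains the points between $z$ and $z'$ on the side away from $J$. These include the endpoint of $v$ in the second block of $a_i$. So $d(v)\ge3$, a final contradiction. ∎

## §5. Patterns

We now drop the assumption made in Section 1. Let $M$ be simple with a boundary component of higher genus, and let $\Pi$ be a once-punctured band of order $n$. Let $N,Z,\Phi$ be as in Section 0.

Let $P'$ be the pair of pants $\Pi_M-\operatorname{Int}N(\gamma)$, or $\Pi_M$ itself if $n=1$. Then $\Phi$ consists of two copies of $P'$, joined by an annulus parallel into $T$ and, if $n\ge2$, by an annulus around $\gamma$. It is a four-punctured sphere or a twice-punctured torus. The manifold $N$ is $T\times I$ with a 1-handle attached, so it is boundary reducible.

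If an arc in $\Phi$ joins two different boundary circles, a *double* of it is the frontier of a neighborhood of its union with one of these circles.

**Lemma 5.1.** *(1) $\Phi$ is incompressible in $M$.*

*(2) If two disjoint disks in $Z$ boundary compress $\Phi$ along essential arcs, then these arcs are parallel, or one is a double of the other.*

*Proof.* (1) On the side of $Z$ this is Lemma 1.2. On the other side, $N$ is assembled from $P'\times I$, $T\times I$ and possibly $N(\gamma)$ along incompressible annuli that admit no boundary compression toward $\Phi$. In each piece $\Phi$ is incompressible.

(2) The two compressions give an incompressible surface with $\chi=0$. If all its components were annuli, they would be boundary parallel on the side away from $T$, and $M$ would be homeomorphic to $N$. So some component is a disk. It has two or three sides on the arcs, and these cases give the two alternatives. ∎

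The next lemma elaborates the use of boundary faces in [GW, Lemma 5.4].

**Lemma 5.2.** *If $M(\beta)$ is boundary reducible and $\Delta(\alpha,\beta)=2$, then condition (a) holds for some pattern on $\Pi$.*

*Proof.* Choose an essential disk $B$ minimizing first $|B\cap K_\beta|$, then $|B\cap\gamma|$ if $n\ge3$, and then its intersection with $\Pi$. The intersection is a graph on $B$. It has vertices of valency 2 at $K_\beta$ and, if $n\ge3$, vertices of valency $n$ at $\gamma$. For $n=2$ we treat $\Pi$ as a surface.

By minimality no edge is trivial in $P'$, or in $\Pi_M$ when $n\le 2$, so the faces meet $\Phi$ in essential curves and arcs. By Lemma 5.1(1) the graph is therefore a forest, with its leaves on $\partial B$. An outermost component $C$ has a vertex, since otherwise we could boundary compress an essential annulus of $M(\alpha)$ or construct an annulus from $T$ to $\partial M-T$. All faces adjacent to $C$ but one are boundary compressing disks for $\Phi$. Call these the *inner* faces.

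*Case 1: $C$ has no vertex at $\gamma$.* Then $C$ is a path with $c$ vertices. Number its endpoints on $u$ cyclically.

Suppose the two end edges are not parallel in $\Pi_M$. Then $n\le2$, and they form an essential arc of $\Pi$. Cutting along it gives a disk, in which all other edges of $C$ run from one side of $u$ to the other. So the end edges start at opposite points. Thus $c=1$, and we have pattern I.

Suppose the end edges are parallel, starting at 1 and 2. Then $c\ge2$, since otherwise the inner face and the parallelism would form an essential annulus in $M$. Let $t$ edges of $C$ be orientation-preserving loops. They are nested around the end edges, and join $j$ to $3-j$ modulo $2c$.

If $t=c-1$, which is automatic unless $n=2$, the path is $1,\,c+1,\,c+2,\,2$, so $c=2$. When $n\ge2$, the inner face then converts part of $\Phi$ into an annulus from $\partial N(\gamma)$ to $\partial M-T$. This gives a band of order $n$ in $M$, which is impossible. When $n=1$, the arc of the inner face is a double of an arc $\delta$ of pattern I. Compressing along it splits off a boundary parallel annulus with spanning arc $\delta$, so (a) holds.

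There remains the case $n=2$, $t<c-1$. The orientation-reversing loops join $j$ to $j+c-1-t$ for $t+3\le j\le c+1$. The reflection $j\mapsto3-j$ preserves $C$ and interchanges its ends, so it fixes at most one edge. It fixes each of the $t$ nested loops. So either $t=0$, or $t=1$ and $c$ is even. These are patterns II and III.

*Case 2: $C$ has a vertex at $\gamma$.* Root $C$ at a leaf on the non-inner face, and take a vertex $w$ at $\gamma$ farthest from the root. At least $n-1$ consecutive corners of $w$ lie in inner faces.

Each of the $n-1$ branches leaving $w$ away from the root has at most one vertex. Indeed, if a branch has any vertices, cutting $P'$ along its first and last edges shows, as in Case 1, that these start at opposite points of $u$.

Let $\delta$ be the arc of the face between two consecutive such branches. It has exactly one corner at $\gamma$, so it is not a double. By Lemma 5.1(2), the arc of every inner face is parallel to $\delta$ or to a double of $\delta$. Parallel arcs cross the annuli of $\Phi$ in the same order, with parallel edges between the crossings.

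If neither of the two branches has a vertex, the face boundary compresses the frontier of $N(\Pi)$, which is an essential annulus. This is impossible.

Suppose exactly one of them has a vertex. Then $\delta$ has two corners, so its ends lie on one circle of $\partial\Phi$ and it has no double. Every inner corner of $w$ therefore adjoins a boundary edge in a fixed one of the two copies of $P'$, and an edge to $u$ in the other. This fails for two adjacent corners, since their common edge appears once in each copy.

So both branches have a vertex. Every inner corner of $w$ then lies between two edges running to $u$, and is parallel, together with these edges, to the corresponding part of $\delta$. In particular, all $n$ edges at $w$ run to $u$.

Number these edges in their order in $P'$. The meridian of $\gamma$ visits them in steps $i\mapsto i+\kappa$ modulo $n$, for some $0<\kappa<n$. The corners fall into two parallel classes, of sizes $\kappa$ and $n-\kappa$, according to whether $i+\kappa>n$. One class contains at least $n-1$ corners, so $\kappa\equiv\pm1$. Thus $\Pi$ is as in pattern IV, and $\delta$ is the arc given by that pattern. ∎

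Now suppose that (a) holds for some pattern. Put $N'=N\cup N(D)$, let $Z'$ be the closure of its complement, and let $G=N'\cap Z'$. Cap off $S$ in the filling solid torus of $M(\beta)$, and attach a copy of $D$ along each copy of $\delta$. The result is a disk $H\subset N'(\beta)$ meeting $G$ only in $\delta'$.

Let $N''$ be $N'(\beta)$ cut along $H$, and let $Z''=Z'\cup N(H)\cong Z'$. Then $M(\beta)=N''\cup Z''$. Their common surface $G''$ is identified in $\partial Z'$ with $G$ cut along $\delta'$.

**Lemma 5.3.** *$N''$ is an $I$-bundle over a union of annuli and Möbius bands, with horizontal boundary $G''$. The surface $G$ is connected and $\chi(G)=-1$.*

*Proof.* Consider patterns I–III. The arcs of the pattern cut $\Pi_M$ into $c$ disk faces, at most one of which has only one corner on $u$. The $c$ meridian disks cut the filling solid torus into $c$ balls. Each ball is attached to the thickened faces along two corners, and is an $I$-bundle over a strip joining these corners.

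So $N''$ is an $I$-bundle, with horizontal boundary $G''$, over a surface built from $c$ disks and $c$ strips. This surface has $\chi=0$. It has no disk component, because such a component would contain two faces with one corner each. The first assertion follows.

In pattern IV, $P'$ is cut into bigons and one other face. The two corners of that face on $u$ are joined by one strip, and this gives an $I$-bundle over an annulus or Möbius band. The remaining pieces form a single ball, attached along the corner of that face at $\gamma$. Apart from the $n-2$ rectangles between the copies of $\delta$, which are covered by $N(D)$, this ball meets $\Phi$ in two disks, each attached to the horizontal boundary along an arc. So the first assertion holds here also.

Finally, $\delta\cup\delta'$ meets every circle of $\partial\Phi$. If $\delta$ separated $\Phi$, it would cut off an annulus containing $\delta'$, and $G''$ would have a disk component. ∎

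*Proof of Theorem 0.2.* Assume (a). By Lemma 5.1, $G$ is incompressible in $M$, so $\partial G$ is essential in $\partial M$. Hence $N'\cap(\partial M-T)$ is $\pi_1$-injective in $\partial M$. The curves $\partial G''$ lie in this subsurface, and by Lemma 5.3 they are nontrivial in $N'(\beta)$. So they are essential in $\partial M$.

By an innermost disk argument, $\partial G''$ and $\partial G$ are also essential in $\partial Z''\cong\partial Z'$. It follows that a curve in $Z''\cap\partial M$ is essential in $\partial M$ if and only if it is essential in $\partial Z''$. It also follows that the component of $\partial Z''$ containing $G''$ has genus at least 2. Note that (b) says precisely that $Z''$ contains an essential disk disjoint from $G''$.

If (a) and (b) hold, this disk is therefore essential in $M(\beta)$. Then $M(\alpha)$ is irreducible and boundary irreducible by [S2] and [W1]. So $\Pi$, or the frontier of its neighborhood, is an essential annulus.

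Conversely, suppose $M(\alpha)$ is annular and $M(\beta)$ is boundary reducible. Theorem 0.1 and Lemma 5.2 give (a). Choose an essential disk in $M(\beta)$ meeting $G''$ minimally. By Lemma 5.3, $G''$ is incompressible and boundary incompressible in $N''$, and $N''$ has no essential disk disjoint from $G''$. So either the disk lies in $Z''$, or an innermost circle or outermost arc gives a compression or boundary compression of an annulus of $G''$ in $Z''$.

In the first case (b) holds. A compressing disk can be pushed off $G''$, which again gives (b). For a boundary compressing disk, take the frontier of a neighborhood of its union with the annulus. This is a disk disjoint from $G''$, and its boundary bounds a once-punctured torus in a surface of genus at least 2. It is therefore essential, and (b) holds. ∎

*Proof of Corollary 0.3.* By Lemmas 5.1–5.3, $G$ is an incompressible pair of pants or once-punctured torus. A boundary compression would turn it into incompressible annuli, which are boundary parallel on the side away from $T$. Then $M$ would be homeomorphic to $N'$, or to a component of $N'$ cut along a disk. So $M$ would be boundary reducible or $T\times I$, a contradiction. ∎
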